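\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\bg}{\mathbf g}
\newcommand{\hg}{\hat g}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}

\begin{document}
\title[Stationary vacuum black holes without axial symmetry]{NUT charges and stationary vacuum black holes without axial symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Black hole rigidity says that an analytic, stationary, asymptotically flat vacuum spacetime in dimension four has a second Killing field. Its proofs assume that the exterior region is causally well behaved. We show that the statement fails without such an assumption. We construct analytic, asymptotically flat vacuum spacetimes whose exterior is free of singularities and struts, is bounded by non-degenerate Killing horizons, and has only one Killing field, even locally. The ADM mass can be any real number, including zero. The metrics are obtained by gluing small Taub--NUT horizons at the points of a Coulomb equilibrium. The total NUT charge vanishes, but the orbits of the stationary Killing field are closed.
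\end{abstract}
\maketitle

\section{Introduction and main results}

This paper is concerned with the symmetries of equilibrium states of the vacuum Einstein equations in dimension four. The class of spacetimes we consider is defined as follows.

A \emph{regular stationary black hole spacetime} is a connected, real analytic, Ricci-flat Lorentzian four-manifold with a Killing field $K$ and an open subset, the \emph{exterior}, with three properties.
\begin{enumerate}
\item[(A)] The flow of $K$ makes the exterior a principal $\R$- or $S^1$-bundle over the complement of finitely many disjoint closed balls in $\R^3$, and $K$ is timelike there. Hence the metric is
\begin{equation}\label{stat}
\bg=-V^2\theta^2+\hg ,
\end{equation}
with a connection form $\theta$, a function $V>0$ and a Riemannian metric $\hg$ on the base.
\item[(B)] The exterior is asymptotically flat. That is, near infinity $\theta=dt+A$, and $V-1$, $A$ and $\hg-|dx|^2$ are $O(|x|^{-1})$, with the corresponding decay of all derivatives.
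\item[(C)] Over each boundary sphere the exterior is bounded by a Killing horizon of $K$ with non-zero surface gravity.
\end{enumerate}

By Hawking's rigidity theorem \cite{Haw}, an analytic stationary vacuum black hole with a rotating horizon is axisymmetric. If the horizons do not rotate, as in (C), then the exterior is static by Sudarsky and Wald \cite{SW}, and therefore Schwarzschild by \cite{Isr,BM}. See \cite{CC} for precise statements, and \cite{AIK} for rigidity near Kerr without analyticity. All these results use more than the field equations and the boundary conditions. They assume a globally hyperbolic exterior, or a spacelike hypersurface that reaches from the horizons to infinity. So does the positive mass theorem for black holes \cite{GHHP}.

Without this assumption there are other solutions. Bossard, Nicolai and Stelle \cite{BNS} found equilibria of several NUT charges on a line that are smooth outside their horizons. These are still axisymmetric, as are, to our knowledge, all previously known vacuum solutions that are asymptotically flat and regular outside their horizons. This leaves the question whether the second Killing field is forced by the field equations and the boundary conditions alone. We show that it is not.

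\begin{theorem}\label{main}
For every $M\in\R$ there is a non-flat regular stationary black hole spacetime of ADM mass $M$ in which every locally defined Killing field is a constant multiple of $K$. It is neither axisymmetric nor static. For $M\neq0$ it can be chosen with four horizons.
\end{theorem}

The scope of this result should be stated clearly. In our spacetimes the exterior is a circle bundle, as in Misner's description of Taub--NUT space \cite{Mis} and as in \cite{BNS}. The bundle is trivial near infinity, but there are closed timelike curves through every point of the exterior. We prove nothing about the rigidity and uniqueness conjectures for globally hyperbolic exteriors.

Theorem \ref{main} follows from a general construction. Let $G\subset\mathrm{SO}(3)$ be a finite group and $P\subset\R^3$ a finite $G$-invariant set. For $G$-invariant functions $m,l\colon P\to\R$, the masses and NUT charges, put
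\begin{equation}\label{force}
f_p(m,l)=\sum_{p'\neq p}(m_pm_{p'}+l_pl_{p'})\,\frac{p-p'}{|p-p'|^3}.
\end{equation}
Then $f(m,l)$ lies in the space $\mathcal F$ of $G$-equivariant maps $P\to\R^3$. We call $(m,l)$ \emph{balanced} if $f(m,l)=0$. We call it \emph{non-degenerate} if the map $m\mapsto(f(m,l),\sum_pm_p)\in\mathcal F\oplus\R$, defined on invariant functions, has surjective differential at $m$.

\begin{theorem}\label{glue}
Let $(m^0,n)$ be balanced and non-degenerate, where the $n_p$ are non-zero integers with $\sum_pn_p=0$. Then for every sufficiently small $\eps>0$ there is a regular stationary black hole spacetime with the following properties.
\begin{enumerate}
\item The orbits of $K$ have period $8\pi\eps$. There is one horizon for each $p\in P$, and it is a circle bundle over $S^2$ of Euler number $\pm n_p$.
\item The ADM mass is $\eps\sum_pm^0_p$.
\item If $P$ is not contained in a line, then every locally defined Killing field is a constant multiple of $K$.
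\end{enumerate}
\end{theorem}

The proof is a gluing construction with a balancing condition, a scheme that goes back to Kapouleas \cite{Kap}. Related constructions are Foscolo's gluing of ALF spaces into collapsing circle bundles \cite{Fos} and Hintz's gluing of black holes into de Sitter space \cite{Hin}. A Newtonian equilibrium is also the starting point of the numerical static binaries with positive cosmological constant in \cite{DGSW}.

In Section \ref{sec2} we put the stationary equations in a form that is elliptic up to the horizons. In Section \ref{sec3} we determine the kernel of their linearisation at the Taub--NUT metric, and the corresponding obstructions. Theorem \ref{glue} is proved in Section \ref{sec4}. The examples in Section \ref{sec5} then give Theorem \ref{main}.

\section{The stationary vacuum equations}\label{sec2}

\subsection{The reduced equations}
Write $V=e^U$ and $\gamma=V^2\hg$. We recall, see \cite{Ger}, that the metric \eqref{stat} is Ricci-flat if
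\begin{equation}\label{F}
d\theta=F:=2V^{-3}*_{\hg}dw=2e^{-4U}*_\gamma dw
\end{equation}
for a function $w$ such that the following three expressions vanish:
\begin{equation}\label{red}
\begin{aligned}
S&=\Ric_\gamma-2\,(dU^2+e^{-4U}dw^2),\\
\mathcal A&=\Delta_\gamma U+2e^{-4U}|dw|_\gamma^2,\\
B&=V^2\dv_\gamma(e^{-4U}dw)=V^{-1}\dv_{\hg}(V^{-3}dw).
\end{aligned}
\end{equation}
Here $\Delta=\dv d$. The equations $\mathcal A=B=0$ say that $\varphi=(U,w)$ is a harmonic map into the hyperbolic plane with the metric $dU^2+e^{-4U}dw^2$ of curvature $-4$. The system is invariant under
\begin{equation}\label{sym}
(\gamma,U,w)\mapsto(c^2\gamma,\ U+a,\ e^{2a}w+b)
\end{equation}
for constants $a,b$ and $c>0$.

We combine $V$ and $\hg$ into the auxiliary \emph{Riemannian} metric
\[
g=V^2d\tau^2+\hg .
\]
With $\zeta=V^{-2}dw$ we set
\[
T=2\zeta\otimes\zeta-2|\zeta|_g^2\,(\hg-V^2d\tau^2),\qquad E=\Ric_g-T .
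\]
Since $\Ric_g=\Ric_\gamma-2dU^2+(\Delta_\gamma U)(\gamma-e^{4U}d\tau^2)$, we have
\begin{equation}\label{E}
E=S+\mathcal A\,(\gamma-e^{4U}d\tau^2).
\end{equation}
So the vacuum equations are $E=0$ and $B=0$. Note that
\begin{equation}\label{neg}
T(X,X)\le0\qquad\text{for all }X\perp\partial_\tau .
\end{equation}
For a symmetric tensor $h$ and a one-form or vector field $W$ we write
\[
\cG h=h-\tfrac12(\tr h)g,\qquad \beta h=-\dv\cG h,\qquad \delta^*W=\tfrac12\cL_Wg .
\]
Then $2\beta\delta^*W=\nabla^*\nabla W-\Ric_g(W)$.

\begin{lemma}\label{bianchi}
For all $(g,w)$ we have $\beta E=2B\,dw$.
\end{lemma}
\begin{proof}
We have $\beta\Ric_g=0$, and $\cG T=Q+3|\zeta|^2V^2d\tau^2$ with $Q=2\zeta\otimes\zeta-|\zeta|^2\hg$. Hence
\[
\dv_g\cG T=\dv_{\hg}Q+Q(\nabla U,\cdot)-3|\zeta|^2dU .
\]
Now $\dv_{\hg}Q=2(\dv_{\hg}\zeta)\zeta+2\iota_\zeta d\zeta$ and $d\zeta=-2dU\wedge\zeta$. This gives $\dv_g\cG T=2(\dv_{\hg}\zeta-\langle\zeta,dU\rangle)\zeta=2B\,dw$.
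\end{proof}

\subsection{The Taub--NUT metric}
Let $m\in\R$ and $l\ne0$, and put $\mu=\sqrt{m^2+l^2}$ and $D=(r+m)^2+l^2$. We write $r=|x|$, and $\sigma$ for the round metric on $S^2$. The Taub--NUT solution on $\Sigma=\{r\geq\mu\}\subset\R^3$ is
\begin{equation}\label{TN}
\gamma=dr^2+(r^2-\mu^2)\sigma,\qquad V^2=\frac{r^2-\mu^2}{D},\qquad w=-\frac{lr}{D}.
\end{equation}
It satisfies $\varphi=-(m,l)/r+O(r^{-2})$. In the coordinate $s\ge0$ defined by $r=\mu\cosh s$ we have
\[
g=D\Big(ds^2+\frac{\mu^2\sinh^2s}{D^2}\,d\tau^2+\sigma\Big),\qquad
w-w|_{r=\mu}=\frac{l\,(r-\mu)^2}{2(\mu+m)D}.
\]
Put $\kappa=\mu/D(\mu)$. If we regard $s$ and $\vartheta=\kappa\tau$ as polar coordinates on $\R^2$, then $g$ is a smooth metric on $\R^2\times S^2$. Moreover, $V^{-4}(w-w|_{r=\mu})$ is a smooth function. This holds for either sign of $m$.

\subsection{Conventions}\label{conv}
A \emph{background} is a pair $(g_0,w_0)$ on the complement $\Sigma$ of finitely many open balls in $\R^3$. We require that it equals \eqref{TN} near each boundary sphere, up to \eqref{sym}, and that it differs from $(d\tau^2+|dx|^2,0)$ by $O(|x|^{-1})$ at infinity. Here and below, $O$-estimates for smooth tensors include the corresponding estimates for derivatives.

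A tensor on $\Sigma\times\R$ is \emph{static} if it is invariant under translations and reflections of $\tau$. Static vector fields are orthogonal to $\partial_\tau$. Near a boundary sphere the regularity of a static tensor is always measured on $\R^2\times S^2$, with the value of $\kappa$ belonging to that sphere. Since nothing depends on $\tau$, these values need not agree. Integrals are taken with respect to $V\,d\mathrm{vol}_{\hg}$ unless another measure is shown, so that the boundary spheres contribute no boundary terms.

The slice $\vartheta\in\{0,\pi\}$ is a two-sided collar of the boundary sphere, on which static tensors restrict to tensors that are even in $s$. We use the standard fact that an even function is of class $C^{k,\alpha}$ if and only if its radial extension to $\R^j\times S^2$ is. Let $e_\tau$ and $\nu$ be the unit vectors in the directions of $\tau$ and $s$. If $h$ is a static symmetric tensor of class $C^{k,\alpha}$, then $h(e_\tau,e_\tau)$ is an even function of this class. By rotational invariance,
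\begin{equation}\label{cone}
h(e_\tau,e_\tau)=h(\nu,\nu)\qquad\text{at }s=0 .
\end{equation}

Fix $\alpha\in(0,1)$. Let $\rho$ be the Euclidean distance to the set of centres of the balls. For $k=0,2$ let $\cC^k$ be the space of static tensors with finite norm
\[
\|u\|_k=\sup_x\ \rho(x)^{\frac52-k}\,|u|_{k,\alpha;x}.
\]
Here $|u|_{k,\alpha;x}$ is the $C^{k,\alpha}$-norm with respect to $g_0$ on a ball about $x$ whose radius is a small fixed multiple of $\rho(x)$. In it each derivative is weighted by $\rho(x)$, and the H\"older quotient by $\rho(x)^\alpha$. Thus elements of $\cC^2$ are $O(\rho^{-1/2})$ and elements of $\cC^0$ are $O(\rho^{-5/2})$.

\subsection{Our approach}\label{approach}
For $u=(h,\eta)\in\cC^2$, with $h$ a symmetric tensor and $\eta$ a function, we put $g=g_0+h$ and $w=w_0+V_0^4\eta$. We will solve the equations in the usual Bianchi gauge, that is, we look for zeros of
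\begin{equation}\label{Phi}
\Phi(u)=\big(E(g,w)+\delta_g^*\beta_{g_0}h,\ \ B(g,w)\big).
\end{equation}
Let us check that $\Phi$ is regular at a boundary sphere. There $w=\mathrm{const}+V^4y$. Since $V^2/V_0^2=1+h(e_\tau,e_\tau)$, the function $y$ is even, of class $C^{2,\alpha}$, and depends smoothly on $u$. We have $\zeta=V^2dy+2y\,d(V^2)$ and
\begin{align*}
T&=2\zeta\otimes\zeta-2|\zeta|^2g+4\,|V dy+4y\,dV|^2\ \partial_\tau^\flat\otimes\partial_\tau^\flat,\\
B&=V^{-5}\dv_{\hg}(V^5dy)-4y\,V^{-2}\Ric_g(\partial_\tau,\partial_\tau).
\end{align*}
As $|dV|^2=\frac12|\nabla\partial_\tau|^2$, the tensor $T$ is a smooth expression in $g$, $y$ and their first derivatives. The first term in $B$ is the Laplacian of the radial extension of $y$ to $\R^6\times S^2$.

Hence $\Phi$ is a smooth map from a neighbourhood of zero in $\cC^2$ to $\cC^0$. Its differential $L=d\Phi(0)$ has triangular principal part. The first component of $Lu$ is $\frac12\nabla^*\nabla h$ plus terms of lower order in $u$. The second is $V_0^{-5}\dv_{\hg_0}(V_0^5d\eta)$ plus terms of lower order in $\eta$ and of order at most two in $h$. Schauder theory, applied first to $h$ and then to $\eta$, gives
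\begin{equation}\label{schauder}
\|u\|_2\le C\big(\|Lu\|_0+\sup\rho^{1/2}|u|\big).
\end{equation}
In the same way it shows that solutions of $Lu=0$, and small solutions of $\Phi(u)=0$, are smooth.

\begin{lemma}\label{fred}
For every background, $L\colon\cC^2\to\cC^0$ is Fredholm of index zero. The same holds on the subspaces fixed by a finite group of symmetries. For the Taub--NUT background, the operator $\mathcal P=\nabla^*\nabla-\Ric_g$ on static vector fields is an isomorphism $\cC^2\to\cC^0$.
\end{lemma}
\begin{proof}
The operators $\nabla^*\nabla$, $V_0^{-5}\dv_{\hg_0}V_0^5d$ and $\mathcal P$ are elliptic in the charts above and asymptotic to the Laplacian of $\R^3$ on the end. So they are Fredholm for the decay rate $\frac12$, see \cite{Bar}. They are formally self-adjoint for suitable measures, and the rate $\frac12$ is its own dual. Thus their kernels and cokernels consist of decaying solutions. These vanish by the maximum principle, where for $\mathcal P$ we use $\Ric_g=T$ and \eqref{neg}. Finally, $L$ differs by a compact operator from a triangular operator that has the first two isomorphisms, up to constant factors, on its diagonal.
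\end{proof}

\section{The linearised equations at the Taub--NUT metric}\label{sec3}

In this section the background is \eqref{TN}, and we drop the index $0$. Linearisations of operators are denoted by a prime and variations by a dot.

\subsection{The kernel}
For $e\in\R^3$, Lemma \ref{fred} gives a unique static vector field $X_e$ with
\[
\mathcal PX_e=0,\qquad X_e=e+O(r^{-1/2}).
\]
The variation $h=\cL_{X_e}g$, $\dot w=X_e(w)$ defines an element $k_e$ of the kernel of $L$.

\begin{proposition}\label{kernel}
The kernel of $L$ in $\cC^2$ is $\{k_e\mid e\in\R^3\}$.
\end{proposition}
\begin{proof}
Let $L(h,\eta)=0$ and $W=\beta h$. By Lemma \ref{bianchi} we have $\beta E'=2B'dw=0$. Hence $\mathcal PW=0$, and so $W=0$. Thus $(\dot\gamma,\dot\varphi)$ solves the linearisation of \eqref{red}.

\medskip
\emph{Step 1: Reduction to the static equations.} The function $\psi=\frac12\log\frac{r-\mu}{r+\mu}$ is $\gamma$-harmonic, and $\Ric_\gamma=2d\psi^2$. Therefore $\varphi=c\circ\psi$ for a unit speed geodesic $c$ of the hyperbolic plane. Let $\dot\psi$ and $\xi$ be the components of $\dot\varphi$ tangent and normal to $c$. The linearised equations split into
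\[
\Delta_\gamma\xi=4|d\psi|_\gamma^2\,\xi
\]
and the linearisation of the system
\begin{equation}\label{static}
\Ric_\gamma=2d\psi^2,\qquad\Delta_\gamma\psi=0 .
\end{equation}
In the orthonormal coframe $(dU,V^{-2}dw)$ we have $\dot\varphi=(\dot U,V^2\eta)$. Near the horizon the tangent vector of $c$ is $(\sqrt{1-l^2V^4/\mu^2},\,lV^2/\mu)$. So $\xi=O(V^2)$ there, and $\dot\psi$ is a smooth even function with $\dot\psi=\dot U+O(V^4)$. Since $\xi\to0$ at infinity as well, the maximum principle gives $\xi=0$.

\medskip
\emph{Step 2: A linearised form of Israel's argument \cite{Isr}.} Consider a solution of \eqref{static} with $d\psi\ne0$, and put $z=|d\psi|_\gamma$. Let $\nabla^\top$ be the gradient along the level sets of $\psi$, and $\mathring{I\!I}$ their trace-free second fundamental form. As $\psi$ is harmonic,
\[
|\nabla^2\psi|^2=\tfrac32|\nabla z|^2+\tfrac12|\nabla^\top z|^2+z^2|\mathring{I\!I}|^2 .
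\]
Bochner's formula $z\Delta z+|\nabla z|^2=|\nabla^2\psi|^2+2z^4$ therefore becomes
\[
\Delta\sqrt z=z^2\sqrt z+\mathcal Q,\qquad
\mathcal Q=\tfrac12z^{-3/2}\big(\tfrac12|\nabla^\top z|^2+z^2|\mathring{I\!I}|^2\big).
\]
Also $\Delta\sinh\psi=z^2\sinh\psi$. Hence the function
\[
J=e^\psi\big(\sqrt z+\mu^{-1/2}\sinh\psi\big)
=|de^\psi|_{e^{-2\psi}\gamma}^{1/2}-\frac{1-e^{2\psi}}{2\sqrt\mu}
\]
satisfies $\dv_\gamma(e^{-2\psi}dJ)=e^{-\psi}\mathcal Q$. On the background $J=0$, and $\mathcal Q$ vanishes to second order. Thus
\[
\dv_\gamma(e^{-2\psi}d\dot J)=0 .
\]
At infinity $\dot J\to0$. At the horizon, by the second expression for $J$ and Step 1, $\dot J$ tends to a multiple of $2\dot U-h(\nu,\nu)=h(e_\tau,e_\tau)-h(\nu,\nu)$. This is zero by \eqref{cone}. By the maximum principle $\dot J=0$.

\medskip
\emph{Step 3: The variation is a Lie derivative.} Let $X=\dot\psi\sinh s\,\partial_s+Y$, where $Y$ is tangent to the spheres and is determined by
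\[
\sigma(\partial_sY,\cdot)=D^{-1}h(\partial_s,\cdot)|_{TS^2}-\sinh s\;d_{S^2}\dot\psi,\qquad Y|_{s=0}=0 .
\]
The right-hand side is odd in $s$, so $X$ is a smooth static vector field. Subtract $\cL_X(\gamma,\psi)$ from $(\dot\gamma,\dot\psi)$. Since $\partial_s\psi=1/\sinh s$, the remaining variation has $\dot\psi=0$, and by the choice of $Y$ its metric part has no mixed components. It still has $\dot J=0$, and so $\dot\gamma(\partial_r,\partial_r)=0$. Hence it is $(r^2-\mu^2)k(r)$ for a family $k(r)$ of symmetric tensors on $S^2$.

The variation of the shape operator of the spheres is $\frac12\partial_rk$. It is trace-free because $\psi$ stays harmonic, and then divergence-free by the Codazzi equation. On $S^2$ this forces $\partial_rk=0$. The Gauss equation now shows that $k$ does not change the Gauss curvature of $\sigma$ to first order. Write $k=\cL_Z\sigma+b\sigma$. Then $(\Delta_\sigma+2)b=0$, so $b\sigma=-\nabla^2b$, and $k$ is a Lie derivative of $\sigma$. After adding to $Y$ a vector field independent of $s$, the original variation is
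\[
h=\cL_Xg,\qquad \dot w=X(w).
\]

\medskip
\emph{Step 4: The growth of $X$.} Write $X=X^r\partial_r+Y$ and $\hg=V^{-2}dr^2+D\sigma$. By interior estimates, $h=O(r^{-1/2})$ with all derivatives. The radial component of $h=\cL_Xg$ gives $X^r=O(r^{1/2})$. The mixed components then give $|\partial_rY|_\sigma=O(r^{-3/2})$, so $Y$ has a limit as $r\to\infty$. By the tangential components this limit is a Killing field of $\sigma$. Subtracting it does not change $(h,\dot w)$, and we obtain $|X|=O(r^{1/2})$.

The equation $W=0$ says that $\mathcal PX=0$. Hence the Euclidean Laplacian of the Cartesian components of $X$ is $O(r^{-5/2})$, and $X=e+O(r^{-1/2})$ for some $e\in\R^3$. Therefore $X=X_e$.
\end{proof}

\subsection{The obstructions}
For $H=(H_1,H_2)$, consisting of a static symmetric tensor and a function, put
\[
\Pi_e(H)=\int_\Sigma\langle H_1,\cG\delta^*X_e\rangle-2H_2\,X_e(w).
\]
The factors $\cG\delta^*X_e$ and $X_e(w)$ are $O(r^{-3/2})$, so the integral converges if $H=O(r^{-2})$.

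\begin{lemma}\label{obst}
\begin{enumerate}
\item $\Pi_e(Lu)=0$ for all $u\in\cC^2$.
\item Let $\ell$ be a smooth variation that vanishes near the horizon and, for large $r$, is given by $\dot\gamma=0$, $\dot U=\alpha_1\cdot x$, $\dot w=\alpha_2\cdot x$ with $\alpha_1,\alpha_2\in\R^3$. Then $(E'\ell,B'\ell)=O(r^{-2})$, and
\[
\Pi_e(E'\ell,B'\ell)=-8\pi\,e\cdot(m\alpha_1+l\alpha_2).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For any variation, the linearisation of Lemma \ref{bianchi} gives
\begin{equation}\label{noether}
\langle E',\cG\delta^*X_e\rangle-2B'X_e(w)=\dv\big((\cG E')(X_e,\cdot)\big).
\end{equation}
Moreover $\langle\delta^*W,\cG\delta^*X_e\rangle$ is a divergence for every $W$, because $\beta\delta^*X_e=0$. This proves (1) for compactly supported $u$. Cutting off a general $u$ at radius $R$ gives an error $O(R^{-1})$, so (1) follows.

In (2), the decay follows from \eqref{red} and \eqref{E}, because linear functions are harmonic and $\gamma=|dx|^2+O(r^{-2})$. By \eqref{E} the spatial part of $\cG E$ is $S-\frac12(\tr_\gamma S)\gamma$. With $v=m\alpha_1+l\alpha_2$ we have
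\[
S'\ell=-2r^{-2}(dr\otimes v+v\otimes dr)+O(r^{-3}).
\]
Hence $(\cG E'\ell)(X_e,\partial_r)=-2r^{-2}e\cdot v+O(r^{-5/2})$. Now integrate \eqref{noether}.
\end{proof}

We have $X_e(w)=l\,e\cdot x/r^3+O(r^{-5/2})$, and $e\mapsto X_e$ is $\mathrm{SO}(3)$-equivariant. Fix a non-zero bump function $\chi_1(r)\ge0$ supported at large $r$. Then there is a constant $c\ne0$ such that
\begin{equation}\label{Z}
Z(\lambda)=\big(0,\ c\,\chi_1(r)\,\lambda\cdot x\big)\qquad\text{satisfies}\qquad\Pi_e(Z(\lambda))=e\cdot\lambda
\end{equation}
for all $\lambda,e\in\R^3$. For the same reason no $k_e$ with $e\ne0$ satisfies
\begin{equation}\label{orth}
\int_{\R^3}\chi_1(r)\,\dot w\;x\;dx=0 .
\end{equation}
The same $\chi_1$ can be used for all $(m,l)$ in a compact subset of $\{l\neq0\}$, and $c$ depends continuously on $(m,l)$.

\section{Vacuum metrics for balanced configurations}\label{sec4}

We now prove Theorem \ref{glue}. The parameters $(m,l)$ range over a small compact neighbourhood of $(m^0,n)$ in the space of pairs of invariant functions on $P$. They are not assumed to be balanced. All constants are independent of these parameters and of $\eps$, and all tensors are $G$-invariant.

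\subsection{The approximate solution}
Let $r_p=|x-p|$, let $\sigma_p$ be the round metric in polar coordinates about $p$, and put $\mu_p^2=m_p^2+l_p^2$. The Coulomb potential is the $\R^2$-valued function
\[
\Gamma=-\sum_p\frac{(m_p,l_p)}{r_p}.
\]
Near $p$ we write $\Gamma=-(m_p,l_p)/r_p+(a_p,b_p)+v_p$, where $v_p=(v_{p,1},v_{p,2})$ is harmonic and $v_p(p)=0$. By \eqref{force},
\begin{equation}\label{grad}
m_p\nabla v_{p,1}(p)+l_p\nabla v_{p,2}(p)=f_p(m,l).
\end{equation}
Let $(U_p,w_p)$ be the Taub--NUT potentials with parameters $(\eps m_p,\eps l_p)$, centred at $p$, and put
\[
\varphi_p=(U_p+\eps a_p,\ e^{2\eps a_p}w_p+\eps b_p).
\]
Fix a cut-off function $\chi$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Fix $r_0>0$ such that the balls $\{r_p\le3r_0\}$ are disjoint, and fix $R_0>2\max\mu_p$. On $\Sigma=\{x\mid r_p\ge\eps\mu_p\text{ for all }p\}$ we define a background by
\[
\gamma_0=|dx|^2-\eps^2\sum_p\chi(r_p/r_0)\,\mu_p^2\,\sigma_p ,
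\]
by $\varphi_0=\eps\Gamma$ outside the balls $\{r_p\le2r_0\}$, and inside these balls by
\[
\varphi_0=\chi\big(\tfrac{r_p}{r_0}\big)\Big(\varphi_p+\eps\big(1-\chi\big(\tfrac{r_p}{R_0\eps}\big)\big)v_p\Big)+\big(1-\chi\big(\tfrac{r_p}{r_0}\big)\big)\,\eps\Gamma .
\]
Let $\Phi$ be its operator \eqref{Phi}, and $L_\eps=d\Phi(0)$.

By the \emph{inner variables} at $p$ we mean the coordinate $(x-p)/\eps$, together with the transformation \eqref{sym} that takes $(\gamma_0,\varphi_p)$ to the solution \eqref{TN} with parameters $(m_p,l_p)$. In these variables, for $r\le r_0/\eps$, the background is this solution plus a perturbation $\eps^2\ell_p+O(\eps^3r^2)$ of $\varphi$. Here $\ell_p$ is as in Lemma \ref{obst}(2), with $\alpha_j=\nabla v_{p,j}(p)$. The perturbation vanishes near the horizon and is Euclidean harmonic for $r\ge2R_0$. So \eqref{red} gives
\begin{equation}\label{innererr}
\Phi(0)=\eps^2(E'\ell_p,B'\ell_p)+O(\eps^3r^{-1})\qquad\text{in the inner variables.}
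\end{equation}
In the original variables this is $O(\eps^2\rho^{-2})$. Where $\rho\ge r_0$, the background is $(|dx|^2,\eps\Gamma)$ up to compactly supported terms of order $\eps^2$, and $\Phi(0)=O(\eps^2\rho^{-4})$. Altogether,
\begin{equation}\label{err}
\|\Phi(0)\|_0\le C\eps^2 .
\end{equation}

\subsection{Solving the equations up to the obstructions}
For $\lambda\in\mathcal F$, let $Z(\lambda)$ be given by $Z(\lambda_p)$ of \eqref{Z} in the inner variables at each $p$. Its norm $\|Z(\lambda)\|_0$ is comparable to $\eps^{1/2}|\lambda|$. Let $\cC^2_\perp$ be the space of invariant $u\in\cC^2$ that satisfy \eqref{orth} in the inner variables at each $p$. It has codimension $\dim\mathcal F$.

\begin{proposition}\label{inverse}
For small $\eps$ the map $(u,\lambda)\mapsto L_\eps u-Z(\lambda)$ is an isomorphism from $\cC^2_\perp\oplus\mathcal F$ onto the invariant part of $\cC^0$, and
\[
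\|u\|_2+\eps^{1/2}|\lambda|\le C\,\|L_\eps u-Z(\lambda)\|_0 .
\]
\end{proposition}
\begin{proof}
The map has index zero by Lemma \ref{fred}, so it suffices to prove the estimate. Suppose it fails. Then there is a sequence with $\eps\to0$ and convergent parameters along which the left-hand side equals $1$ and $\|L_\eps u-Z(\lambda)\|_0\to0$. We pass to subsequences freely.

In the inner variables at $p$, the pair $\eps^{1/2}(u,\lambda_p)$ converges locally to a solution of $Lu_\infty=Z(\lambda_\infty)$ on Taub--NUT, with $u_\infty\in\cC^2$ satisfying \eqref{orth}. Lemma \ref{obst}(1) and \eqref{Z} give $\lambda_\infty=0$. Then Proposition \ref{kernel} gives $u_\infty=0$.

The constant in \eqref{schauder} is uniform in $\eps$. Hence there are points $x_j$ at which $\rho^{1/2}|u|$ is bounded below, and by the previous paragraph $\rho(x_j)/\eps\to\infty$. If $\rho(x_j)$ tends to $0$ or to $\infty$, we rescale by $\rho(x_j)$. In the limit we obtain a non-zero tensor on $\R^3\setminus\{0\}$ whose components are harmonic and bounded by $C|x|^{-1/2}$. Otherwise we obtain such a tensor on $\R^3\setminus P$, bounded by $C\rho^{-1/2}$. In all cases the singularities are removable and the components decay at infinity. So they vanish, a contradiction.
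\end{proof}

Since $\rho\ge c\eps$ on $\Sigma$, for $\|u\|_2,\|\tilde u\|_2\ll\eps^{1/2}$ we have
\[
\|\Phi(u)-\Phi(\tilde u)-L_\eps(u-\tilde u)\|_0\le C\eps^{-1/2}\big(\|u\|_2+\|\tilde u\|_2\big)\|u-\tilde u\|_2 .
\]
By \eqref{err}, Proposition \ref{inverse} and the contraction principle there are $u\in\cC^2_\perp$ and $\lambda\in\mathcal F$ with
\begin{equation}\label{sol}
\Phi(u)=Z(\lambda),\qquad\|u\|_2\le C\eps^2 .
\end{equation}
For fixed $\eps$ they depend continuously on $(m,l)$. Here the manifolds $\Sigma$ for different parameters are identified by diffeomorphisms that are dilations near the boundary spheres.

\subsection{The balancing condition}

\begin{lemma}\label{bal}
$\lambda=-8\pi\eps^2f(m,l)+O(\eps^{5/2})$.
\end{lemma}
\begin{proof}
We work in the inner variables at $p$, where $u=O(\eps^{3/2}r^{-1/2})$ with two derivatives. Let $L$ be the operator of Section \ref{sec3}. Put $R=r_0/(2\eps)$ and $\chi_R=\chi(r/R)$. For $r\le2R$ the background differs from Taub--NUT by $O(\eps^2r)$. So by \eqref{innererr} and \eqref{sol},
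\[
Z(\lambda_p)=\eps^2(E'\ell_p,B'\ell_p)+Lu+O\big(\eps^3r^{-1}+\eps^{7/2}r^{-3/2}+\eps^3r^{-3}\big).
\]
The three errors come from \eqref{innererr}, from $L_\eps-L$, and from the terms non-linear in $u$.

We multiply by $\chi_R$ and apply $\Pi_e$, whose density is $O(r^{-3/2})$. The left-hand side gives $e\cdot\lambda_p$. The errors contribute $O(\eps^3R^{1/2})$. By Lemma \ref{obst}(1),
\[
\Pi_e(\chi_RLu)=-\Pi_e([L,\chi_R]u)=O(\eps^{3/2}R^{-1}).
\]
By Lemma \ref{obst}(2) and \eqref{grad}, the first term contributes $-8\pi\eps^2e\cdot f_p+O(\eps^2R^{-1/2})$. All remainders are $O(\eps^{5/2})$.
\end{proof}

For the solution \eqref{sol}, and a fixed large radius $r_1$, consider the fluxes
\[
N_p=\frac1{4\pi}\oint_{r_p=r_0}e^{-4U}*_\gamma dw,\qquad
M=\frac1{4\pi}\oint_{|x|=r_1}*_\gamma\big(dU+2e^{-4U}w\,dw\big).
\]
On these spheres $(\gamma,\varphi)=(|dx|^2,\eps\Gamma)+O(\eps^2)$. Hence $N_p=\eps l_p+O(\eps^2)$ and $M=\eps\sum m_p+O(\eps^2)$. Together with Lemma \ref{bal} this shows that the continuous maps
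\[
\Theta_\eps(m,l)=\Big(\frac N\eps,\ -\frac{\lambda}{8\pi\eps^2},\ \frac M\eps\Big)
\quad\text{converge uniformly to}\quad
\Theta(m,l)=\Big(l,\ f(m,l),\ \sum_pm_p\Big).
\]
By non-degeneracy, $\Theta$ restricts to a diffeomorphism on a small ball about $(m^0,n)$ in a suitable affine subspace. By Brouwer's degree theory, $\Theta_\eps$ takes the value $\Theta(m^0,n)$ for all small $\eps$. We fix such parameters. Then
\begin{equation}\label{final}
\Phi(u)=0,\qquad N_p=\eps n_p,\qquad M=\eps\sum_pm_p^0 ,
\end{equation}
and $u$ is smooth.

\begin{lemma}
The solution \eqref{final} satisfies $E=0$ and $B=0$.
\end{lemma}
\begin{proof}
We have $B=0$ and $E=-\delta_g^*W$ with $W=\beta_{g_0}h$. By Lemma \ref{bianchi}, $\nabla^*\nabla W=\Ric_g(W)$, where $\Ric_g=T-\delta^*_gW$. Since $W=O(|x|^{-3/2})$ we may integrate by parts. By \eqref{neg} and \eqref{sol},
\[
\int|\nabla W|^2\le C\eps^2\int\rho^{-5/2}|W|^2\le C\eps^{3/2}\int\rho^{-2}|W|^2 .
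\]
It therefore suffices to have the uniform Hardy inequality $\int\rho^{-2}\phi^2\le C\int|d\phi|^2$, applied to $\phi=|W|$.

On $\{\rho\geq r_0/2\}$ this is the Euclidean inequality for a connected exterior domain. On $\{r_p\le r_0\}$ the two integrands are, up to uniform constants, at most $\phi^2$ and at least $(r_p-\eps\mu_p)^2(\partial_r\phi)^2$, with respect to $dr\,d\mathrm{vol}_\sigma$. There we apply the inequality $\int_0^\infty\phi^2dt\le4\int_0^\infty t^2(\partial_t\phi)^2dt$ to $\chi(2r_p/r_0)\phi$. The term arising from the cut-off is supported in the region already treated. Hence $W=0$ for small $\eps$.
\end{proof}

\subsection{The spacetime}
By \eqref{final}, the form $F$ in \eqref{F} is closed and has period $8\pi\eps n_p$ on the sphere about $p$. These spheres generate $H_2(\Sigma,\Z)$. So $F$ is the curvature of a connection on a principal $\R/8\pi\eps\Z$-bundle with Euler numbers $\pm n_p$, and \eqref{stat} is a vacuum metric over the interior of $\Sigma$. It is analytic by \cite{MzH}. This gives property (A).

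\begin{proposition}\label{horizon}
This metric extends as an analytic vacuum metric across a non-degenerate future Killing horizon of $K$ over each boundary sphere of $\Sigma$.
\end{proposition}
\begin{proof}
\emph{Step 1: Analyticity at the boundary.} We adapt the argument with harmonic coordinates of DeTurck and Kazdan \cite{DK}. For static horizons, analyticity was shown in \cite{Chr}.

On the two-sided collar, $F=2*_{\hg}(Vdy+4y\,dV)$ is smooth. It is also even, since $V$ is odd and the reflection reverses the orientation. Locally write $F=dA$ with $A$ even. The complex metric
\[
g^c=V^2(d\tau+iA)^2+\hg=g+2i\,\partial_\tau^\flat A-V^2A^2
\]
is smooth near a point of the axis in $\R^2\times S^2$, and it equals $g$ on the axis. It arises from \eqref{stat} by the substitution $\tau=it$, so it is Ricci-flat.

On a small rotationally invariant ball, the Dirichlet problem for $\Delta_{g^c}$ is uniquely solvable. Take as boundary values two coordinates on $S^2$ and the functions $se^{\pm i\vartheta}$. The solutions are $C^1$-close to these functions. The metric $g^c$ is invariant under rotations, and under $\tau\mapsto-\tau$ combined with complex conjugation. By uniqueness, the solutions are therefore two real invariant functions and two functions $sZ_\pm e^{\pm i\vartheta}$, with $Z_\pm$ even, real and positive.

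Replacing $A$ by $A+d\phi$ multiplies $Z_\pm$ by $e^{\mp\kappa\phi}$, so we may assume $Z_+=Z_-$. Taking real and imaginary parts gives real harmonic coordinates for $g^c$, in which the rotations act linearly. In these coordinates $\Ric(g^c)=0$ is an analytic elliptic system. Hence $g^c$ is analytic \cite{Mor}.

On the slice $\vartheta\in\{0,\pi\}$ the tensors $V^2=g^c(\partial_\tau,\partial_\tau)$, $V^2A=\operatorname{Im}g^c(\partial_\tau,\cdot)$ and $\hg-V^2A^2$ are therefore analytic. As $A$ is smooth and $V^2$ vanishes exactly to second order at the boundary sphere, $A$ and $\hg$ are analytic too.

\medskip
\emph{Step 2: The extension.} Use Gaussian normal coordinates for $\hg$ at the boundary sphere, and let $\mathsf x$ be the square of the distance to it. Since $V^2$, $\hg$ and $F$ are even and analytic,
\[
\hg=\frac{d\mathsf x^2}{4\mathsf x}+\sigma_{\mathsf x},\qquad V^2=\kappa^2\mathsf x\,b ,
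\]
where $\sigma_{\mathsf x}$, $b$ and $F$ extend analytically to small negative $\mathsf x$. Smoothness of $g$ on $\R^2\times S^2$ gives $b=1$ at $\mathsf x=0$.

Let $\tilde\theta$ be a connection with curvature $F$ over the extended base. In \eqref{stat} we may take a connection $\theta$ that differs from $\tilde\theta$ by an exact form and equals $\tilde\theta-d\mathsf x/(2\kappa\mathsf x)$ near each boundary sphere. Then
\[
\bg=-\kappa^2\mathsf x\,b\,\tilde\theta^2+\kappa b\,\tilde\theta\,d\mathsf x+\frac{1-b}{4\mathsf x}\,d\mathsf x^2+\sigma_{\mathsf x}.
\]
This is Lorentzian across $\mathsf x=0$ and analytic in suitable local trivialisations. So it is Ricci-flat for $\mathsf x\le0$ as well. The hypersurface $\mathsf x=0$ is a Killing horizon of $K$ with surface gravity $\kappa$. On it $\nabla\mathsf x=2K/\kappa$, so future timelike curves cross it away from the exterior.
\end{proof}

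\begin{proof}[Proof of Theorem \ref{glue}]
We have shown (A), (C) and statement (1).

On the end, $u=O(|x|^{-1/2})$ with all derivatives, and $\Phi(u)=0$ shows that the Euclidean Laplacian of $u$ is $O(|x|^{-3})$. Hence $u=O(|x|^{-1}\log|x|)$. Repeating the argument gives $u=\mathrm{const}/|x|+O(|x|^{-3/2})$. The two forms in the definitions of $N_p$ and $M$ are closed by \eqref{red}, and $\sum N_p=0$. Therefore
\[
U=-M/|x|+O(|x|^{-3/2}),\qquad w=O(|x|^{-3/2}).
\]
The bundle is trivial near infinity and $F=O(|x|^{-5/2})$, so $\theta=dt+A$ with $A=O(|x|^{-3/2})$. This gives (B). For an asymptotically flat stationary vacuum metric, the coefficient $M$ is the ADM mass \cite{Bei}. This gives (2).

Suppose that (3) fails for a sequence $\eps\to0$. We may assume that the parameters converge. Fix a ball $\mathcal B$ whose closure does not meet $P$, and unwrap the circle over it. By interior estimates, in a suitable trivialisation the metrics converge smoothly on $\R\times\mathcal B$ to the Minkowski metric. Their curvature tensors, divided by $\eps$, converge smoothly to the linearised Weyl tensor whose electric and magnetic parts are $\nabla^2\Gamma_1$ and $\nabla^2\Gamma_2$, up to sign.

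By analyticity, local Killing fields extend along paths \cite{Nom}. So each metric has a Killing field on $\R\times\mathcal B$ that is not a multiple of $\partial_t$. Normalise its one-jet at a fixed point to have length one and to be orthogonal to that of $\partial_t$. A subsequence converges to a Killing field $Y\notin\R\partial_t$ of Minkowski space that preserves the linearised Weyl tensor. In particular $Y$ annihilates its quadratic invariant
\[
I=\tr\big(\nabla^2(\Gamma_1+i\Gamma_2)\big)^2 ,
\]
on $\R\times\mathcal B$ and hence, by analyticity, on $\R\times(\R^3\setminus P)$. Near $p$ we have $I\sim6(m_p+il_p)^2r_p^{-6}$. So the spatial part of $Y$ vanishes on each line $\R\times\{p\}$. This spatial part has the form $a+\omega\times x+tb$ with $a,\omega,b\in\R^3$. As $P$ is not collinear, it is zero. Then $Y\in\R\partial_t$, a contradiction.
\end{proof}

\section{Examples with explicit charges}\label{sec5}

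In both examples $G$ is the dihedral group of rotations of a regular $k$-gon, $k\ge3$, inscribed in the unit circle. We write $q_p=m_p+in_p$ and
\[
c_k=\sum_{j=1}^{k-1}\frac1{4\sin(\pi j/k)} .
\]
For a vertex $p$, the sum of $(p-p')/|p-p'|^3$ over the other vertices is $c_kp$.

\begin{example}[A polygon with its centre]\label{ex1}
Put $q_1=m_1+i$ at the vertices and $q_0=m_0-ik$ at the centre. The NUT charges add up to zero. The space $\mathcal F$ is one-dimensional, and
\[
f=m_0m_1-k+c_k(m_1^2+1).
\]
Take $m_1=\pm2$ and $m_0=(k-5c_k)/m_1$. Then $f=0$, and the total mass is $\pm\frac52(k-c_k)$. The Jacobian of $(f,m_0+km_1)$ with respect to $(m_0,m_1)$ is
\[
km_1-m_0-2c_km_1=\pm\tfrac32(k-c_k).
\]
So the configuration is non-degenerate whenever $c_k\ne k$. This holds for all large $k$, as $c_k/k\to\infty$. It also holds for $k=3$, where $c_3=1/\sqrt3$. In that case we obtain spacetimes with mass of either sign, whose horizons are three copies of $S^3$ and one lens space $L(3,1)$.
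\end{example}

\begin{example}[A bipyramid of mass zero]\label{ex2}
Let $k=101$. Put $q_1$ at the vertices, $q_2$ at the two points at height $\pm z$ on the axis, and $q_0=-kq_1-2q_2$ at the centre. The total mass and the total NUT charge vanish. With $t=(1+z^2)^{-3/2}$, the two components of $f$ are
\begin{align*}
f_1&=-(k-c_k)|q_1|^2-2(1-t)\operatorname{Re}(q_1\bar q_2),\\
z^2f_2&=-\tfrac74|q_2|^2-k(1-z^3t)\operatorname{Re}(q_1\bar q_2).
\end{align*}
They vanish for $q_1=i$ and $q_2=m_2-i\nu$ if
\[
\nu=\frac{k-c_k}{2(1-t)},\qquad m_2^2=\nu\Big(\tfrac47k(1-z^3t)-\nu\Big).
\]
On $(0,\pi/2]$ we have $0\le1/\sin x-1/x<0.37$, and $4.49<\sum_{j=1}^{50}1/j<4.5$. Hence $0.71<c_k/k<0.81$. For $z=1$ we have $1-t=1-z^3t=1-2^{-3/2}$. So for $z$ near $1$,
\[
0<\nu<0.23\,k,\qquad \tfrac47k(1-z^3t)>0.36\,k ,
\]
and $m_2$ is real and non-zero. As $\nu$ is strictly monotone in $z$, we can choose $z$ such that $\nu$ is rational. The NUT charges $1$, $-\nu$ and $2\nu-k$ are non-zero. After multiplying all $q_p$ by the denominator of $\nu$, they are integers.

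On the plane of total mass zero, with coordinates $(m_1,m_2)$, we have before this rescaling
\[
\frac{\partial f_1}{\partial m_1}=-2(1-t)m_2\ne0,\qquad
\frac{\partial f_1}{\partial m_2}=0,\qquad
z^2\frac{\partial f_2}{\partial m_2}=-\tfrac72m_2\ne0 .
\]
Hence the configuration is balanced and non-degenerate.
\end{example}

\begin{proof}[Proof of Theorem \ref{main}]
For $M\ne0$, apply Theorem \ref{glue} to Example \ref{ex1} with $k=3$ and the appropriate sign, and rescale the metric and $K$. For $M=0$, apply it to Example \ref{ex2}. In both cases $P$ is not collinear, so the only local Killing fields are the multiples of $K$. In particular the metric is neither flat nor axisymmetric. It is not static, because $d\theta=F$ has non-zero periods.
\end{proof}

\end{document}
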